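# Random contingency tables of any order are nearly mixtures of geometric arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a uniformly random non-negative integer solution of a system $Ax=b$ of $k$ equations in $p$ variables, where $A$ and $b$ are non-negative and integer. Let $L=\sum_j\ln(1+b_j)$. With no other assumption, we prove that after conditioning on one partial sum and changing $O(\sqrt{pL})$ coordinates on average, $D$ becomes a vector of independent geometric variables. Their parameters nearly satisfy the toric equations of the maximum entropy solution. The result covers multi-way contingency tables with arbitrary margins and structural zeros, as well as systems for which the maximum entropy estimate of the number of solutions is exponentially wrong. For $m\times n$ tables with arbitrary margins and structural zeros we show that no conditioning is needed: the squared Hellinger distances from the entries to the geometric laws given by Barvinok's typical table add up to at most $7(m+n)$.

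## 1. Introduction and the main results

**(1.1) Random tables.** Let $A$ be a $k\times p$ non-negative integer matrix with non-zero columns $a_1,\dots,a_p$, and let $b\in\mathbb Z_+^k$. We assume that the finite set
$$\Sigma(A,b)=\{x\in\mathbb Z_+^p:\ Ax=b\}$$
is non-empty, and we choose $D=(d_1,\dots,d_p)$ from it uniformly at random.

Contingency tables are the main example. The coordinates are the permitted cells of an array of any order, and the equations prescribe a collection of its margins. These sets are the reference sets of conditional tests in statistics [DE85], [DS98]. Our goal is to describe $D$ whenever there are many more cells than constraints.

**(1.2) The typical table and earlier work.** Let $g(x)=(x+1)\ln(x+1)-x\ln x$. The *typical table* $Z=(z_i)$ maximizes $g(Z)=\sum_i g(z_i)$ over the non-negative real solutions of $Ax=b$.

Barvinok [Ba10] proved that a random two-way table with smooth margins is close to $Z$ as far as sums over large sets of cells are concerned. He asked whether single entries are asymptotically geometric. He also raised the case of structural zeros, where his argument appeared to need bounds on the entries of $Z$. Limit laws for entries were later obtained for doubly stochastic matrices [CDS10], for block margins [DLP20], and for tame margins [LM24].

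The usual approach writes $D$ as a vector of independent geometric variables with means $z_i$, conditioned on $Ax=b$, and bounds the probability of this event from below. Such bounds are known for two-way tables [Ba10], [BLP23], for totally unimodular matrices [LY26], and under the analytic conditions of [BH10]. They fail in general, see Section 1.6. We therefore work without any estimate of $|\Sigma(A,b)|$.

**(1.3) Definitions and notation.** For $0\le q<1$, the geometric law $G(q)$ gives mass $(1-q)q^l$ to $l=0,1,\dots$. We use the total variation and Hellinger distances
$$\delta(P,Q)=\frac12\sum_x|P(x)-Q(x)|,\qquad h^2(P,Q)=\sum_x\Big(\sqrt{P(x)}-\sqrt{Q(x)}\Big)^2 .$$
We write $H$ for entropy and $I$ for mutual information. The conditional *total correlation* of $\xi=(\xi_1,\dots,\xi_r)$ is
$$K(\xi\mid s)=\sum_iH(\xi_i\mid s)-H(\xi\mid s).$$
It is the expected relative entropy of the conditional law of $\xi$ with respect to the product of its marginals.

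A *move* is a non-zero integer vector $v$ with $Av=0$. Its positive and negative parts are $v^+$ and $v^-$. We write $q^u=\prod_iq_i^{u_i}$, with $0^0=1$. Finally,
$$L=\sum_{j=1}^k\ln(1+b_j).$$

Our main result is as follows.

**(1.4) Theorem.** *There is an absolute constant $\gamma$ with the following property. For any $A$ and $b$ as above, there exist a set $J\subset\{1,\dots,p\}$ and, for each value of the partial sum*
$$s=\sum_{i\in J}d_ia_i,$$
*a vector $q(s)\in[0,1)^p$, such that:*

1. *We have $K(D\mid s)\le 2L$.*

2. *The conditional laws $P_i^s$ of $d_i$ given $s$ satisfy*
$$\mathbf E\sum_{i=1}^p h^2\big(P_i^s,\,G(q_i(s))\big)\le\gamma L .$$

3. *One can couple $D$ with a vector $X$ whose coordinates, given $s$, are independent with laws $G(q_i(s))$, so that*
$$\mathbf E\,\big|\{i:\ d_i\ne x_i\}\big|\le\gamma\sqrt{pL}.$$

4. *For every family $\mathcal V$ of moves with pairwise disjoint supports,*
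$$\mathbf E\sum_{v\in\mathcal V}\Big(\sqrt{q(s)^{v^+}}-\sqrt{q(s)^{v^-}}\Big)^2\le\gamma L .$$

The vector $s$ takes at most $e^L$ values. Thus for $L=o(p)$ the law of $D$ is close to a mixture of $e^{o(p)}$ products of geometric laws.

To interpret Part (4), note that a positive real solution $z$ is the typical table exactly when the numbers $q_i=z_i/(1+z_i)$ satisfy $q^{v^+}=q^{v^-}$ for all moves $v$. The components of the mixture satisfy these equations on average over any large disjoint family of moves.

**(1.5) Multi-way tables.** Consider $n\times n\times n$ tables with all $3n^2$ line sums prescribed, each at most $N$. The margins may be any feasible ones, and any cells may be forbidden. By Part (3), a random table agrees with a mixture of independent geometric arrays in all but an expected fraction
$$O\Big(\sqrt{\ln(1+N)/n}\Big)$$
of the $n^3$ cells. This holds even though deciding the existence of a three-way table with given line sums is NP-hard, see [DO06].

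Suppose that no cell is forbidden. We apply Part (4) to $\lfloor n/2\rfloor^3$ disjoint $2\times2\times2$ subarrays and average over relabelings of the indices. We find that the equation of no three-way interaction,
$$\sqrt{q_{111}q_{122}q_{212}q_{221}}=\sqrt{q_{112}q_{121}q_{211}q_{222}},$$
holds on a random $2\times2\times2$ subarray with mean square error $O(\ln(1+N)/n)$.

Here is a consequence, valid for every system, that does not mention $s$. Let $n_l$ be the expected number of coordinates of $D$ equal to $l$. By Part (3), there is a positive measure $\nu$ on $[0,1)$ such that
$$\sum_{l\ge0}\Big|n_l-\int(1-q)q^l\,d\nu(q)\Big|\le2\gamma\sqrt{pL}.$$
Up to this error, the sequence $n_0,n_1,\dots$ is completely monotone. In particular, up to the same error, zeros are at least as frequent as ones, and ones at least as frequent as twos.

**(1.6) Examples.** *A mixture is necessary, and the typical table can be wrong.* Consider the system
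$$x_1+\dots+x_M+My'=M,\qquad x'_1+\dots+x'_M+My=M,\qquad y+y'=1 .$$
Here $p=2M+2$ and $L=O(\ln M)$. By symmetry, every coordinate of $Z$ is $1/2$, so $e^{g(Z)}=(27/4)^{M+1}$. However, there are only $\binom{2M}{M}\le4^M$ solutions. In a random solution, one of the two groups vanishes and the other has mean $1$. The law of $x_1$ tends to $\frac12G(0)+\frac12G(1/2)$, which is not geometric.

*The order $L$ in Part (2) is optimal, and $L$ cannot be replaced by $k$.* Consider the single equation
$$\sum_{i=1}^p\big(4^{p}+2^{i-1}\big)x_i=p\,4^{p}+2^p-1 .$$
It forces $\sum x_i=p$ and $\sum2^{i-1}x_i=2^p-1$, and hence $x=(1,\dots,1)$. Here $k=1$ and $L=O(p)$, while a geometric variable equals $1$ with probability at most $1/4$.

**(1.7) Two-way tables with structural zeros.** Let $\Sigma(R,C;W)$ be the set of non-negative integer $m\times n$ matrices with row sums $R$ and column sums $C$ that vanish outside a set $W$ of cells. We assume that it is non-empty, and we remove from $W$ the cells that are zero in every table.

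In this case the counting bound of [LY26] and the argument of [Ba10] already give an approximation by a single product law, with logarithms of the margins in the error. A different argument removes all dependence on the margins and also controls each entry separately.

**(1.8) Theorem.** *Let $D=(d_{ij})$ be uniform in $\Sigma(R,C;W)$, let $P_{ij}$ be the law of $d_{ij}$, and let $Z=(z_{ij})$ be the typical table.*

1. *There are positive numbers $\xi_i,\zeta_j$, a non-negative matrix $(\alpha_{ij})$ with row sums at most $1$, and a non-negative matrix $(\beta_{ij})$ with column sums at most $1$, such that for all $(i,j)\in W$ and all $l\ge 0$,*
$$\xi_i\zeta_j\le1,\qquad \Pr\{d_{ij}\ge l\}\le(\xi_i\zeta_j)^l,\qquad \delta\big(P_{ij},G(\xi_i\zeta_j)\big)\le\alpha_{ij}+\beta_{ij}.$$
*If $\xi_i\zeta_j=1$, the last distance is read as $1$.*

2. *We have*
$$\sum_{(i,j)\in W}h^2\Big(P_{ij},\ G\Big(\frac{z_{ij}}{1+z_{ij}}\Big)\Big)\le7(m+n).$$

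3. *One can couple $D$ with the matrix $X$ of independent geometric variables with $\mathbf EX=Z$ so that*
$$\mathbf E\,\big|\{(i,j):\ d_{ij}\ne x_{ij}\}\big|\le9\sqrt{(m+n)|W|}.$$

By Part (1), the entries that are $\epsilon$-far from geometric can be assigned to their rows or columns so that no line receives more than $2/\epsilon$ of them. By Part (2), no assumption on the size of the $z_{ij}$ is needed for all but $O((m+n)/\epsilon^2)$ entries to be within $\epsilon$ of the laws predicted by $Z$.

If the margins and the pattern are cloned $t$ times, as in [Ba10], each cell has $t^2$ symmetric copies. Part (2) then gives $h^2\le7(m+n)/t$ for every entry.

Part (3) is optimal up to a logarithmic factor. For $n\times n$ tables with all margins $n$, each row sum of $X$ is off by order $\sqrt n$ on average, while all entries of $D$ and $X$ are $O(\ln n)$ with high probability.

**(1.9) Sources, limitations and open questions.** Part (1) of Theorem 1.4 is a variant of the pinning lemma [Mo08], [RT12] and of Austin's decomposition into near-product measures [Au20]. Those results say nothing about the marginals of the components.

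The new step identifies the marginals. We split every coordinate at random into two summands so that the two resulting vectors share only $O(L)$ information. Exact independence of such summands is known to determine the law, up to a parameter [PS64]. We prove a stable version that is uniform in the size of the mean.

The proof of Theorem 1.8 uses the midpoint inequality of Leake and Mohammadi Yekta [LY26] and a form of Stein's method for the geometric law, cf. [Pe96].

Theorem 1.4 is structural: it gives neither a formula for $q(s)$ nor a sampling algorithm. Polynomial time algorithms are now known for two-way tables [Op26], [CL26]. We do not know a useful characterization of the multi-way margins for which the mixture reduces to the typical table. We also do not know whether $L$ can be replaced by $O(k\ln p)$ for 0-1 matrices $A$.

In Section 2 we collect the entropy estimates. In Section 3 we characterize the geometric law. Theorem 1.4 is proved in Section 4, and Theorem 1.8 in Section 5.

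## 2. Preliminaries: conditioning on a partial sum

**(2.1) Standard inequalities.** We have $\delta\le h$ and $h^2\le2\delta$, and $h^2$ is at most the relative entropy. For product measures, $h^2$ is at most the sum of $h^2$ over the factors. For any event $E$,
$$\big|\sqrt{P(E)}-\sqrt{Q(E)}\big|\le h(P,Q).$$

Total correlation does not increase when independent random maps are applied to the coordinates. This follows from the data processing inequality.

Marton's inequality [Ma86] states that a measure with relative entropy $\kappa$ with respect to a product measure on $p$ coordinates can be coupled with it at expected Hamming distance at most $\sqrt{p\kappa/2}$.

**(2.2) Lemma.** *Partition $\{1,\dots,p\}$ into blocks $B_1,\dots,B_r$ and let $\xi_i$ be the restriction of $D$ to $B_i$. Then there is a union $J$ of blocks such that $s=\sum_{i\in J}d_ia_i$ satisfies*
$$K(\xi\mid s)\le2L.$$

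*Proof.* Adding an empty block if necessary, we assume that $r=2t$. Let $F$ be a set of $t$ blocks, let $F^c$ be its complement, and let $s$ be the partial sum over the blocks of $F$.

Since $0\le s\le b$, we have $H(s)\le L$. Each of $\xi_F$ and $\xi_{F^c}$ determines $s$, and given $s$ they are independent. Hence
$$I(\xi_F;\xi_{F^c})=H(s)\le L,\qquad K(\xi\mid s)=K(\xi_F\mid\xi_{F^c})+K(\xi_{F^c}\mid\xi_F).\tag{2.2.1}$$

Let $e_j$ be the average, over all orderings of the blocks, of the entropy of the $j$-th variable given the preceding ones. Conditioning reduces entropy, so $e_1\ge\dots\ge e_{2t}$. Averaging over $F$, we obtain
$$\begin{aligned}\mathbf E_F\,K(\xi_F\mid\xi_{F^c})&=t\,e_{t+1}-(e_{t+1}+\dots+e_{2t})\\ &\le(e_1+\dots+e_t)-(e_{t+1}+\dots+e_{2t})=\mathbf E_F\,I(\xi_F;\xi_{F^c})\le L .\end{aligned}$$
The sets $F$ and $F^c$ have the same distribution. By (2.2.1), some $F$ gives the required bound. ∎

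**(2.3) Lemma.** *For random variables $\xi_1,\dots,\xi_r,s,s'$ with finitely many values,*
$$\sum_iI(\xi_i;s'\mid s)\le K(\xi\mid s)+H(s').$$

*Proof.* We have $\sum_iH(\xi_i\mid s)=H(\xi\mid s)+K(\xi\mid s)$, and
$$\sum_iH(\xi_i\mid s,s')\ge H(\xi\mid s,s')\ge H(\xi\mid s)-H(s').$$
It remains to subtract. ∎

## 3. A stable characterization of the geometric law

**(3.1) Splitting at scale $m$.** For a positive integer $m$, let
$$\beta(0)=1,\qquad \beta(l)=\frac1{4m}\quad\text{for }1\le l\le2m,\qquad\beta(l)=0\quad\text{for }l>2m.$$
We define $\alpha(0),\alpha(1),\dots$ recursively by
$$\sum_{l=0}^x\alpha(x-l)\beta(l)=1\quad\text{for all }x\ge0.\tag{3.1.1}$$
Since $\sum_{l\ge1}\beta(l)=1/2$, induction gives $1/2\le\alpha(u)\le1$ for all $u$.

By (3.1.1), we can split a random variable $d\in\mathbb Z_+$ as $d=U+V$ by the following rule: given $d=x$, take $V=l$ with probability $\alpha(x-l)\beta(l)$. If $d$ has law $P$, then
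$$\Pr\{U=u,\ V=l\}=\alpha(u)\beta(l)P(u+l).\tag{3.1.2}$$
When $P$ is geometric, $U$ and $V$ are independent. We need the converse in a stable form.

**(3.2) Lemma.** *Let $d\in\mathbb Z_+$ have law $P$, and let $m$ be the least positive integer with $\Pr\{d\ge m\}\le1/2$. Split $d=U+V$ at scale $m$. Then for some $q\in[0,1)$,*
$$h^2(P,G(q))\le3000\,I(U;V).$$

*Proof.* Let $\epsilon=I(U;V)$. Since $h^2\le2$, we may assume that $\sqrt\epsilon\le1/20$. Let $\phi=\sqrt P$, a unit vector in $\ell^2(\mathbb Z_+)$, and let $S$ be the shift, $(S\phi)(u)=\phi(u+1)$. We write
$$S^l\phi=\tau_l\phi+r_l,\qquad\text{where }\tau_l=\langle S^l\phi,\phi\rangle\ge0 .$$
Thus $\|r_l\|$ is the distance from $S^l\phi$ to the line through $\phi$.

First, we show that these distances are small on average. Let
$$f(u)=\sqrt{\Pr\{U=u\}/\alpha(u)},\qquad t_l=\sqrt{\Pr\{V=l\}/\beta(l)}\quad\text{for }0\le l\le2m .$$
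The squared Hellinger distance between the law (3.1.2) and the product of its marginals is at most $\epsilon$. Since $\alpha\ge1/2$, this gives
$$\|\phi-t_0f\|^2+\frac1{4m}\sum_{l=1}^{2m}\|S^l\phi-t_lf\|^2\le2\epsilon .$$
By (3.1.2), we have $t_0^2\ge1/2$ and $t_l^2\le1$. Therefore
$$\|r_l\|^2\le\Big\|S^l\phi-\frac{t_l}{t_0}\phi\Big\|^2\le2\|S^l\phi-t_lf\|^2+4\|\phi-t_0f\|^2 .$$
Summing over $l$, we get
$$\sum_{l=1}^{2m}\|r_l\|^2\le16m\epsilon.\tag{3.2.1}$$

Next, we smooth $\phi$ to obtain an approximate eigenvector of $S$. By (3.2.1), we can fix $l$ with $m<l\le2m$ and $\|r_l\|\le4\sqrt\epsilon$. Let
$$\psi=\sum_{j=0}^{l-1}S^j\phi=T\phi+R,\qquad\text{where}\quad T=\sum_{j=0}^{l-1}\tau_j,\quad R=\sum_{j=0}^{l-1}r_j .$$
Here $\tau_0=1$ and $r_0=0$. By (3.2.1) and the Cauchy–Schwarz inequality,
$$\|R\|\le m\sqrt{32\epsilon}.$$
For $j<m$ we have $\|S^j\phi\|^2=\Pr\{d\ge j\}>1/2$. Hence
$$T\ge\sum_{j<m}\big(\|S^j\phi\|-\|r_j\|\big)\ge m\Big(\frac1{\sqrt2}-4\sqrt\epsilon\Big)\ge\frac m2 .$$
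Also, $T\ge1$ and $\tau_l\le\|S^l\phi\|\le1/\sqrt2$. Thus the number
$$\rho=1-\frac{1-\tau_l}{T}$$
lies in $[0,1)$. Since $(S-1)\psi=S^l\phi-\phi$, we obtain
$$w:=(S-\rho)\psi=r_l+(1-\rho)R .$$
Solving this recurrence gives
$$\psi(u)=\psi(0)\rho^u+\sum_{j<u}\rho^{u-1-j}w(j).$$
The last sum is a convolution, and its $\ell^2$ norm is at most $\|w\|/(1-\rho)$. Since $\phi=(\psi-R)/T$, the distance $\Delta$ from $\phi$ to the line through $(\rho^u)_{u\ge0}$ satisfies
$$\Delta\le\frac{\|r_l\|}{1-\tau_l}+\frac{2\|R\|}T\le14\sqrt\epsilon+23\sqrt\epsilon=37\sqrt\epsilon .$$

The non-negative unit vector on this line is $\sqrt{G(\rho^2)}$. Let $c\in[0,1]$ be its scalar product with $\phi$. Then
$$h^2\big(P,G(\rho^2)\big)=2(1-c)\le2(1-c^2)=2\Delta^2\le3000\,\epsilon .\qquad∎$$

## 4. Proof of Theorem 1.4

**(4.1) Proof of Parts (1) and (2).** We choose $J$ by Lemma 2.2, with all blocks of size one. This proves Part (1).

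Let us fix a value of $s$ and work with the conditional law of $D$. It is uniform on the set
$$\Sigma_s=\Big\{x\in\mathbb Z_+^p:\ \sum_{i\in J}x_ia_i=s,\quad\sum_{i\notin J}x_ia_i=b-s\Big\}.$$
For each $i$, let $m_i$ be the scale that Lemma 3.2 assigns to $P_i^s$, and let $\alpha_i,\beta_i$ be the corresponding weights. Given $D$, we split the coordinates independently, $d_i=U_i+V_i$.

The probability that $(U,V)=(u,v)$ equals
$$\frac1{|\Sigma_s|}\prod_i\alpha_i(u_i)\prod_i\beta_i(v_i)\qquad\text{if }u+v\in\Sigma_s,$$
and is $0$ otherwise. Consider the pair
$$t=\Big(\sum_{i\in J}V_ia_i,\ \sum_{i\notin J}V_ia_i\Big).$$
It takes at most $e^{2L}$ values. Once $t$ is fixed, the constraints on $u$ and on $v$ are separate, and the weight is a product. So $U$ and $V$ are independent given $t$, and
$$I(U;V)\le H(t)\le2L .$$

Let $Y_i=(U_i,V_i)$. Expanding the entropies gives
$$\sum_iI(U_i;V_i)=I(U;V)+K(U)+K(V)-K(Y).$$
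By data processing, $K(U)\le K(Y)$ and $K(V)\le K(D)$. Hence, for this value of $s$,
$$\sum_iI(U_i;V_i)\le2L+K(D).$$
We let $q_i(s)$ be the parameter supplied by Lemma 3.2. Averaging over $s$ and using Part (1), we conclude that
$$\mathbf E\sum_ih^2\big(P_i^s,G(q_i(s))\big)\le3000\cdot4L .\qquad∎$$

**(4.2) Proof of Part (3).** For each $s$, we use Marton's inequality to couple $D$ with the product of the laws $P_i^s$. By Part (1) and Jensen's inequality, the expected number of disagreements is at most $\sqrt{pL}$.

We then couple each $P_i^s$ optimally with $G(q_i(s))$, independently over $i$. By Part (2), the expected number of further disagreements is
$$\mathbf E\sum_i\delta\big(P_i^s,G(q_i(s))\big)\le\Big(p\ \mathbf E\sum_ih^2\big(P_i^s,G(q_i(s))\big)\Big)^{1/2}=O\big(\sqrt{pL}\big).\qquad∎$$

**(4.3) Proof of Part (4).** A move may change $s$, so we compare $s$ with another partial sum that the moves of $\mathcal V$ preserve.

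We take the supports of these moves as blocks and make every remaining coordinate a block. Let $\xi=(D_B)$ be the vector of restrictions of $D$ to the blocks $B$. Lemma 2.2 gives a partial sum $s'$ over a union of blocks with $K(\xi\mid s')\le2L$. Moreover,
$$K(\xi\mid s)+\sum_BK(D_B\mid s)=K(D\mid s)\le2L,\tag{4.3.1}$$
and all terms on the left are non-negative.

Let $P_B^s$, $P_B^{s'}$ and $P_B^{s,s'}$ be the conditional laws of $D_B$. By Lemma 2.3,
$$\mathbf E\sum_Bh^2\big(P_B^{s,s'},P_B^s\big)\le3L,\qquad \mathbf E\sum_Bh^2\big(P_B^{s,s'},P_B^{s'}\big)\le3L .$$
Let $\Pi_B^s$ be the product of the laws $P_i^s$ over $i\in B$, and let $G_B^s$ be the product of the laws $G(q_i(s))$ over $i\in B$. By (4.3.1) and Part (2),
$$\mathbf E\sum_Bh^2\big(P_B^s,\Pi_B^s\big)\le2L,\qquad\mathbf E\sum_Bh^2\big(\Pi_B^s,G_B^s\big)=O(L).$$
The triangle inequality now gives
$$\mathbf E\sum_Bh^2\big(P_B^{s'},G_B^s\big)=O(L).\tag{4.3.2}$$

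Let $v\in\mathcal V$ have support $B$. The map $x\mapsto x-v$ is a bijection from the solutions with $x\ge v^+$ to the solutions with $x\ge v^-$, and it preserves $s'$. Hence these two events have the same probability under $P_B^{s'}$. Under $G_B^s$ their probabilities are $q(s)^{v^+}$ and $q(s)^{v^-}$. Therefore
$$\Big|\sqrt{q(s)^{v^+}}-\sqrt{q(s)^{v^-}}\Big|\le2h\big(P_B^{s'},G_B^s\big),$$
and (4.3.2) completes the proof. ∎

## 5. Proof of Theorem 1.8

We regard $W$ as a graph whose vertices are the rows and columns, with each edge directed from its row to its column. Tables are then non-negative integer flows. For a vector $c$ indexed by the vertices and with zero sum, let $\Phi(c)$ be the number of flows whose outflow minus inflow is $c$. Let $b=(R,-C)$. For vertices $s,t$, let $u_{st}=\mathbf 1_s-\mathbf 1_t$. Throughout this section, $k=m+n$.

The following result is proved in Section 3 of [LY26].

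**(5.1) Theorem.** *Let $M$ be a totally unimodular matrix. Fix lower and upper bounds on the coordinates of an integer vector $y$, and let $T(c;w)=\sum w^y$, the sum being over all such $y$ with $My=c$. If $c^+$, $c^-$ and $c=(c^++c^-)/2$ are integer vectors, then*
$$T(c;w)^2-T(c^+;w)\,T(c^-;w)$$
*has non-negative coefficients.*

**(5.2) Lemma.** *Let $s,t,t'$ be vertices, and let $u=\pm u_{st}$ and $u'=\pm u_{st'}$, with the same sign. Then for every $c$,*
$$\Phi(c+u+u')\,\Phi(c)\le\Phi(c+u)\,\Phi(c+u').$$

*Proof.* For $t=t'$ this follows directly from Theorem 5.1. Suppose that $t\ne t'$, and let $v=u-u'=\pm u_{t't}$.

Take $r$ copies of the graph and identify the vertex $t$ of each copy with the vertex $t'$ of the next. Close the chain by one new edge of weight $\theta$, which may carry $0$ or $1$. Give all other edges weight $1$ and upper bounds too large to matter.

Prescribe the same vector $c'$ on every copy, adding the values at identified vertices. With the appropriate direction of the new edge, the flows have total weight
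$$\Phi(c')^r+\theta\,\Phi(c'+v)^r .$$
We apply Theorem 5.1 to $c'=c+2u'$, $c'=c$ and their midpoint. The coefficient of $\theta$ gives
$$2\,\Phi(c+u')^r\,\Phi(c+u)^r\ge\Phi(c+u+u')^r\,\Phi(c)^r .$$
It remains to take $r$-th roots and let $r\to\infty$. ∎

**(5.3) Lemma.** *Let $d\in\mathbb Z_+$ have law $P$ and tails $p_l=\Pr\{d\ge l\}$. Then for $0\le q<1$,*
$$\delta(P,G(q))\le\sum_{l\ge0}|qp_l-p_{l+1}| .$$

*Proof.* Let $s_j=qp_j-p_{j+1}$. Then $q^l-p_l=\sum_{j<l}s_jq^{l-1-j}$. As a function of $l$, the coefficient of $s_j$ jumps from $0$ to $1$ and then decreases to $0$, so its total variation is $2$. The total variation of the sequence $q^l-p_l$ is $2\delta(P,G(q))$, and the bound follows. ∎

In particular, geometric laws with means $\mu\le\mu'$ are at distance at most
$$\frac{\mu'-\mu}{1+\mu'}.\tag{5.3.1}$$

**(5.4) Proof of Part (1).** Different connected components of $W$ carry independent tables, so we may assume that $W$ is connected.

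We first note that $\Phi(b+u_{st})>0$ for all vertices $s,t$. Fix a table $F$ and consider its residual graph. It contains every edge of $W$, together with the reverse of every edge on which $F$ is positive. If $F$ vanishes on an edge, choose a table $F'$ that does not. The circulation $F'-F$ decomposes into directed cycles of the residual graph, and one of them contains this edge. Hence the residual graph is strongly connected, and we can send one unit from $s$ to $t$.

Fix a vertex $o$ and let
$$\xi_i=\frac{\Phi(b-u_{io})}{\Phi(b)},\qquad\zeta_j=\frac{\Phi(b)}{\Phi(b+u_{oj})}.$$
For a cell $e=(i,j)$, let
$$a=u_{ij},\qquad b^-=b-u_{io},\qquad b^+=b+u_{oj}.$$
Then $b^+-a=b^-$.

Let $p_l$, $p_l^-$ and $p_l^+$ be the probabilities that the entry in cell $e$ is at least $l$, for uniform flows with the vectors $b$, $b^-$ and $b^+$. Let $\mu$, $\mu^-$ and $\mu^+$ be the corresponding means. Subtracting $l$ from the entry shows that $p_l=\Phi(b-la)/\Phi(b)$, and similarly for $p_l^\pm$. With $Q=\xi_i\zeta_j=\Phi(b^-)/\Phi(b^+)$, we obtain the exact identity
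$$p^+_{l+1}=Q\,p_l^-\quad\text{for all }l\ge0.\tag{5.4.1}$$
In particular, $Q=p_1^+\le1$.

We apply Lemma 5.2 twice. First we take $c=b-la$, $u=-u_{ij}$ and $u'=-u_{io}$. Then we take $c=b^+-la$, $u=u_{ji}$ and $u'=u_{jo}$. This gives
$$p^-_{l+1}p_l\le p_{l+1}p^-_l,\qquad p_{l+1}p^+_l\le p^+_{l+1}p_l .$$
All three sequences start at $1$ and are non-increasing, so induction on $l$ gives
$$p_l^-\le p_l\le p_l^+.\tag{5.4.2}$$

Let $\alpha_e=\mu-\mu^-$ and $\beta_e=\mu^+-\mu$. By (5.4.2), both are non-negative. Passing from $b$ to $b^-$ lowers the sum of row $i$ by $1$, or changes nothing if $i=o$. So the row sums of $\alpha$ are at most $1$. In the same way, the column sums of $\beta$ are at most $1$.

By (5.4.1) and (5.4.2), we have $p_{l+1}\le Qp_l$, and hence $p_l\le Q^l$. Summing (5.4.1) gives $\mu^+=Q(1+\mu^-)$. Therefore
$$\eta_e:=\sum_{l\ge0}(Qp_l-p_{l+1})=Q(1+\mu)-\mu=Q\alpha_e+\beta_e\le\alpha_e+\beta_e.\tag{5.4.3}$$
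If $Q<1$, Lemma 5.3 completes the proof. If $Q=1$, then (5.4.3) gives $\alpha_e+\beta_e\ge1$. ∎

**(5.5) Consequences.** We record the facts needed below. For any pattern, connected or not,
$$0\le\eta_e\le1,\qquad\sum_e\eta_e\le k.\tag{5.5.1}$$
Let $\bar Q=\mu/(1+\mu)$, so that $\eta_e=(Q-\bar Q)(1+\mu)$. By Lemma 5.3,
$$\delta(P_e,G(q))\le2\eta_e,\qquad\delta\big(G(\bar Q),G(q)\big)\le\eta_e\qquad\text{for }\bar Q\le q\le Q,\ q<1.\tag{5.5.2}$$
Finally,
$$\frac{1-\eta_e}{1+\mu}\le\Pr\{d_e=0\}\le\frac1{1+\mu}.\tag{5.5.3}$$
The first inequality in (5.5.3) says that $p_1\le Q$. The second says that $p_1\ge\bar Q$. It follows by choosing $o=j$ in Section 5.4, since then $Q=p_1$.

**(5.6) Proof of Part (2).** The matrix $\mathbf ED=(\mu_e)$ is positive on $W$. Since $g'(0)=+\infty$, the typical table is positive on $W$ as well. Let $Q_e^*=z_e/(1+z_e)$.

By the optimality condition for $Z$, the number $\ln Q_e^*$ is a function of the row plus a function of the column. The same is true of $\ln Q_e$. As $Z$ and $\mathbf ED$ have the same margins,
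$$\sum_et_e=0,\qquad\text{where}\quad t_e=(z_e-\mu_e)\ln\frac{Q_e^*}{Q_e}.\tag{5.6.1}$$

Let $q_e$ be the point of $[\bar Q_e,Q_e]$ nearest to $Q_e^*$. Then $0<q_e<1$. Let $w_e=q_e/(1-q_e)$ and
$$\Delta_e=(z_e-w_e)\ln\frac{Q_e^*}{q_e}.$$
We claim that $\Delta_e\le t_e+\eta_e$. Dropping the index, we consider three cases.

- If $Q^*\ge Q$, then $q=Q$ and $\mu\le w\le z$. Hence $\Delta\le t$.
- If $Q^*\le\bar Q$, then $w=\mu\ge z$. Hence $\Delta=(\mu-z)\ln(\bar Q/Q^*)\le t$.
- If $\bar Q<Q^*<Q$, then $\Delta=0$ and $z>\mu$. Since $Q\le1$,
$$-t\le z\,\frac{Q-Q^*}{Q^*}=Q(1+z)-z\le Q(1+\mu)-\mu=\eta .$$

By (5.5.1) and (5.6.1), it follows that
$$\sum_e\Delta_e\le k.\tag{5.6.2}$$

The number $\Delta_e$ is the sum of the two relative entropies between $G(q_e)$ and $G(Q_e^*)$. The inequality $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$ therefore gives
$$h^2\big(G(q_e),G(Q_e^*)\big)\le\Delta_e/4.\tag{5.6.3}$$
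By (5.5.2), we also have $h^2(P_e,G(q_e))\le4\eta_e$. Hence
$$\Big(\sum_eh^2\big(P_e,G(Q_e^*)\big)\Big)^{1/2}\le2\sqrt k+\frac{\sqrt k}2<\sqrt{7k}.\qquad∎$$

**(5.7) Proof of Part (3).** We reveal the entries of $D$ in a uniformly random order, chosen independently of $D$. At each step we couple the conditional law of the next entry $d_e$ optimally with $G(Q_e^*)$. This produces a matrix $X$ of independent entries with the required laws. It remains to add up the expected total variation distances.

Suppose that $r$ cells remain. Given the revealed entries, the rest of the table is uniform among the tables on these $r$ cells with the residual margins. Let $\mu'$ and $\eta'$ be the quantities of Section 5.4 for the next cell $e$ in this smaller problem. If the cell is forced to be zero, we put $\mu'=\eta'=0$.

The next cell is uniform among the remaining ones, so (5.5.1) gives
$$\mathbf E\eta'\le\min\{1,k/r\}.\tag{5.7.1}$$
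By (5.5.2), the conditional law of $d_e$ is within $2\eta'$ of the geometric law with mean $\mu'$.

We now compare $\mu'$ with the unconditional mean $\mu=\mu_e$. Fix the order and let $t=(1+\mu')/(1+\mu)$. Then $\mathbf Et=1$. The lower bound in (5.5.3) for the conditional law, together with the upper bound for the unconditional law, gives
$$\mathbf E\,\frac{1-\eta'}t\le1 .$$
Consequently,
$$\mathbf E\,(1-\eta')\frac{(t-1)^2}t=\mathbf E\Big[(1-\eta')t-2+2\eta'+\frac{1-\eta'}t\Big]\le2\,\mathbf E\eta' .$$
By (5.3.1), the geometric laws with means $\mu$ and $\mu'$ are at distance at most
$$\tau=\frac{|t-1|}{\max\{1,t\}}.$$
Since $\tau^2\le\min\{1,(t-1)^2/t\}$, we have
$$\mathbf E\tau^2\le\mathbf E(1-\eta')\tau^2+\mathbf E\eta'\le3\,\mathbf E\eta' .$$

We average over the order and use (5.7.1). The expected distance from the conditional law of $d_e$ to $G(\bar Q_e)$ is then at most $(2+\sqrt3)\sqrt{k/r}$. The sum over $r=1,\dots,|W|$ is at most $7.5\sqrt{k|W|}$.

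Finally, by (5.5.1), (5.5.2), (5.6.2) and (5.6.3),
$$\sum_e\delta\big(G(\bar Q_e),G(Q_e^*)\big)\le\sum_e\Big(\eta_e+\frac{\sqrt{\Delta_e}}2\Big)\le1.5\sqrt{k|W|}.$$
Adding the two bounds completes the proof. ∎
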